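\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\CW}{\widetilde{\op{CH}}{}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Oriented Schubert calculus for split flag varieties]{Oriented Schubert calculus in Chow--Witt rings of split flag varieties}
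\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend oriented Schubert calculus from Grassmannians to all flag varieties $G/P$ of split semisimple groups, with arbitrary twists and over any field of characteristic $\neq 2$. The Chow--Witt ring has structure constants $a\langle1\rangle+b\langle-1\rangle$ with $a,b\geq 0$ independent of the field. We construct analogues of the divided difference operators, acting on invariant forms on a maximal compact subgroup of $G(\R)$. They give a closed formula for the quadratic count of solutions of every oriented Schubert problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Schubert problem on a flag variety $X=G/P$ asks for the points lying on general translates of given Schubert varieties. Over an algebraically closed field, they are counted in the Chow ring, and the divided difference operators of Bernstein--Gelfand--Gelfand \cite{bgg} and Demazure \cite{demazure} compute the answer from the root system. Over a general field $F$ of characteristic $\neq2$, one can weight each solution by a quadratic form which records its field of definition and an orientation. The resulting count is an intersection number in the Chow--Witt ring and lies in $\op{GW}(F)$. Its rank is the classical answer, and for $F=\R$ its signature is a signed count of the real solutions.

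Wendt developed this oriented Schubert calculus for Grassmannians. His main results \cite[Theorems 1.1, 1.2, 1.4]{wendt} determine which Schubert classes lift, reduce products of even Young diagrams to classical Schubert calculus on a smaller Grassmannian, and show that the counts have the form $a\langle1\rangle+b\langle-1\rangle$. Matszangosz \cite{matszangosz} proved a similar reduction for the rational cohomology of real type A flag manifolds with even steps, and raised the question of structure constants for arbitrary steps. Hudson, Matszangosz and Wendt \cite{hmw} presented the $\mathbf W$-cohomology rings of all type A flag varieties by generators and relations, leaving Schubert calculus as a further goal. For general $G$, the work of Liu and Liu \cite{liu1,liu2} determines the cellular differentials, and hence the additive structure.

In this paper we determine the products, for every split $G$, every $P$ and every twist. Outside Grassmannians, lifts of Schubert varieties need not span a subring, cf.\ Example~\ref{ex:d4}, so one has to work with sums of cells. Let $\CC^\bullet$ be the free abelian group on symbols $\sigma^w$, $w\in W^P$, where $\sigma^w$ stands for an oriented Schubert cell of codimension $\ell(w)$. Each line bundle $\LL_\lambda$ gives an explicit differential $d_\lambda$ on $\CC^\bullet$. Classes in $\CW^\bullet(X_F,\LL_\lambda)$ are represented by \emph{Schubert cocycles}, i.e., sums $a=\sum a_u\sigma^u$ with $a_u\in\op{GW}(F)$ and $d_\lambda a=0$ in $\CC^\bullet\otimes\op{W}(F)$, cf.\ Proposition~\ref{prop:complex}. Our first result describes the whole ring in these terms.

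\begin{theorem}
\label{thm:main1}
For any two twists $\lambda,\mu$ there are forms $q_{uv}^w\in\mathbb N\langle1\rangle+\mathbb N\langle-1\rangle$, indexed by $u,v,w\in W^P$ with $\ell(w)=\ell(u)+\ell(v)$, with the following properties.
\begin{enumerate}
\item The rank of $q_{uv}^w$ is the classical Schubert structure constant. Its signature is a signed count of the real points in one general intersection of three Schubert cells.
\item Over every field $F$ of characteristic $\neq2$, the product of Schubert cocycles $a$ and $b$ with twists $\lambda$ and $\mu$ is represented by $\sum a_ub_vq_{uv}^w\sigma^w$.
\end{enumerate}
\end{theorem}

The forms $q_{uv}^w$ depend on choices, but their signatures induce a canonical product on
\[
\HH=\bigoplus_{\lambda\in\op{Pic}(X)/2}\op{H}^\bullet(\CC,d_\lambda).
\]
This is the total $\mathbf W$-cohomology ring of $X_\R$. Our main result is a closed formula for its multiplication.

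Let $e_i,f_i$ be Chevalley generators of the Lie algebra of $G_\Q$, and let $\kk$ be the subalgebra generated by the $k_i=f_i-e_i$. On the Chevalley--Eilenberg complex $A=\bigwedge^\bullet\kk^\vee$, let $\iota_i$ be contraction with $k_i$ and let $L_i$ be the coadjoint action of $k_i$. The operator $L_i$ is semisimple with eigenvalues $n\sqrt{-1}$, $n\in\Z$. On its eigenspaces we set
\begin{equation}
\label{eq:D}
D_i=\begin{cases}\iota_i& n=0,\\ -\iota_iL_i^{-1}& n\text{ odd},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This defines a rational operator of degree $-1$ on $A$. For the reduced word $w=s_{i_\ell}\cdots s_{i_1}$ used to orient $\sigma^w$, put $D_w=D_{i_\ell}\cdots D_{i_1}$. With $\vol\in A$ a nonzero form of top degree and $w_0$ the longest element of the Weyl group, the \emph{Schubert forms} are
\begin{equation}
\label{eq:forms}
\Omega_w=\frac{D_{w^{-1}w_0}\vol}{D_wD_{w^{-1}w_0}\vol}\in A^{\ell(w)}.
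\end{equation}
Call $w$ \emph{$\lambda$-even} if $w(\lambda+\rho)-\rho$ is twice a weight; for Grassmannians this gives the even Young diagrams of Balmer and Calm\`es \cite{balmer:calmes}. For a rational cochain $a$ with twist $\lambda$, put $\Omega(a)=\sum a_u\Omega_u$, the sum being over the $\lambda$-even $u$. Finally, let $A_P\subseteq A$ consist of the forms killed by $\iota_i$ and $L_i$ for all simple roots $\alpha_i$ of the Levi subgroup of $P$.

\begin{theorem}
\label{thm:main2}
The map $J\colon\phi\mapsto\sum_{\ell(w)=\deg\phi}D_w(\phi)\,\sigma^w$ induces a ring isomorphism $\op{H}^\bullet(A_P)\cong\HH\otimes\Q$, with inverse induced by $\Omega$. In particular, in $\HH\otimes\Q$ we have
\[
a\cdot b=\sum_{w}D_w\bigl(\Omega(a)\wedge\Omega(b)\bigr)\,\sigma^w.
\]
\end{theorem}

An \emph{oriented Schubert problem} consists of elements $w_1,\dots,w_r\in W^P$ and twists $\lambda_1,\dots,\lambda_r$ such that $d_{\lambda_i}\sigma^{w_i}=0$, the lengths add up to $\dim X$, and $\bigotimes\LL_{\lambda_i}$ is the canonical bundle up to a square. The Schubert varieties may be singular. The two theorems together solve all such problems. We write $w_X$ for the longest element of $W^P$.

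\begin{theorem}
\label{thm:main3}
Over every field of characteristic $\neq2$, an oriented Schubert problem with classical count $N$ has degree
\[
\deg(\sigma^{w_1}\cdots\sigma^{w_r})=\frac{N+S}{2}\langle1\rangle+\frac{N-S}{2}\langle-1\rangle,
\]
where $S=D_{w_X}(\Omega_{w_1}\wedge\dots\wedge\Omega_{w_r})$ if each $w_i$ is $\lambda_i$-even, and $S=0$ otherwise.
\end{theorem}

The formula of Theorem~\ref{thm:main2} involves signs and denominators. It therefore does not see torsion in $\HH$, should there be any; such classes are covered only by the geometric constants of Theorem~\ref{thm:main1}. The $\op{I}(F)$-torsion familiar from Grassmannians causes no such difficulty:

\begin{corollary}
\label{cor:free}
If $\HH$ is torsion-free, then in each twist the Chow--Witt ring embeds multiplicatively into $\op{CH}^\bullet(X)\times(\HH\otimes\op{W}(F))$. Hence it is completely described by Theorem~\ref{thm:main2} and classical Schubert calculus. This applies to all flag varieties of type A and to all minuscule and cominuscule varieties.
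\end{corollary}

Several ideas come from earlier work. The complex $(\CC,d_\lambda)$ goes back to \cite{kocherlakota,casian:stanton,rabelo:sanmartin} in topology and to \cite{morel:sawant,liu1,liu2} over fields; we derive it again to fix twists and signs. Bachmann and Wickelgren \cite{bachmann:wickelgren} used integral models to determine Euler numbers from rank and signature, and Theorem~\ref{thm:main1} rests on a version of this principle for cocycles. Formula \eqref{eq:forms} is modelled on \cite{bgg,demazure}. Invariant forms dual to \emph{complex} Schubert cells are due to Kostant \cite{kostant}, and divided differences on those forms appear in \cite{nonnegative}. The action of chains on a Lie group by integrated contractions is studied in \cite{ariasabad}.

\emph{Structure of the paper:} Section~\ref{sec:recall} fixes notation and states the results we quote. Section~\ref{sec:classes} treats Schubert cocycles and even elements. Theorems~\ref{thm:main1} and \ref{thm:main2} are proved in Sections~\ref{sec:constants} and \ref{sec:forms}, and they are combined in Section~\ref{sec:main}. Section~\ref{sec:applications} contains an oriented Chevalley formula and examples.

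\section{Recollection on flag varieties and Chow--Witt groups}
\label{sec:recall}

\subsection{Cells and coordinates}

Let $G$ be a split, semisimple, simply connected group over $\Z$. Fix a pinning, with torus $T$, opposite Borel subgroups $B=TU$ and $B^-=TU^-$, simple roots $\alpha_i$ and homomorphisms $\varphi_i\colon\op{SL}_2\to G$. Let $\Lambda$ be the weight lattice and $\rho$ the half-sum of the positive roots, and write $w\cdot\lambda=w(\lambda+\rho)-\rho$ for $w$ in the Weyl group $W$.

Let $P\supseteq B$ be the parabolic subgroup whose Levi subgroup has simple roots $\alpha_i$, $i\in\Delta_P$, and let $X=G/P$. The weights $\lambda$ with $\langle\lambda,\alpha_i^\vee\rangle=0$ for $i\in\Delta_P$ form a lattice $\Lambda_P$, which is identified with $\op{Pic}(X)$ by $\LL_\lambda=G\times^P\Aff^1_\lambda$. For $w$ in the set $W^P$ of minimal coset representatives, the cell $C_w=BwP/P$ has dimension $\ell(w)$ and the cell $C^w=B^-wP/P$ has codimension $\ell(w)$. Over any field, $\overline{C^u}\cap\overline{C_w}$ is empty unless $u\leq w$, in which case it is irreducible of dimension $\ell(w)-\ell(u)$, cf.\ \cite{richardson}. We get closed subsets $X_j$ and open subsets $V_j$,
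\[
X_j=\bigcup_{\ell(w)\leq j}C_w\ \subseteq\ V_j=\bigcup_{\ell(w)\leq j}C^w.
\]

Words are read from the right: $\mathbf i=(i_1,\dots,i_\ell)$ represents $s_{i_\ell}\cdots s_{i_1}$. Put
\[
b_i(t)=\varphi_i\begin{pmatrix}-t&-1\\1&0\end{pmatrix},\qquad g_{\mathbf i}(t_1,\dots,t_\ell)=b_{i_\ell}(t_\ell)\cdots b_{i_1}(t_1).
\]
If $\mathbf i$ is a reduced word for $w$, then $\dot w=g_{\mathbf i}(0)$ depends only on $w$, and $g_{\mathbf i}$ is an isomorphism from $\Aff^\ell$ onto $(U\cap\dot wU^-\dot w^{-1})\dot w$. We fix one reduced word for each $w\in W$ and write $g_w$ for the resulting map. Let $U_P^-$ be the unipotent radical opposite to $P$. For $w\in W^P$ and $N_w=U^-\cap\dot wU_P^-\dot w^{-1}$, the map
\begin{equation}
\label{eq:chart}
N_w\times\Aff^{\ell(w)}\to X,\qquad(n,t)\mapsto n\,g_w(t)P
\end{equation}
is an open immersion over $\Z$, with $C^w=\{t=0\}$ and $C_w=\{n=1\}$. The lift $n\,g_w(t)\in G$ trivializes every $\LL_\lambda$ on this chart.

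\subsection{Real points}
\label{sec:real}

Let $K\subset G(\R)$ be the maximal compact subgroup with Lie algebra $\kk\otimes\R$. It is connected. Put
\[
\kappa_i(\theta)=\exp(\theta k_i)=\varphi_i\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad m_i=\kappa_i(\pi)=\alpha_i^\vee(-1).
\]
The $m_i$ generate the group $M=T(\Z)$, whose character group is $\Lambda/2\Lambda$. We have $X(\R)=K/K_P$ with $K_P=MK_P^0$, and the Lie algebra of $K_P^0$ is generated by the $k_i$ with $i\in\Delta_P$. For $\lambda\in\Lambda_P$, the character $\lambda\colon K_P\to\{\pm1\}$ defines the orientation local system $\Z(\lambda)$ of $\LL_\lambda$.

A word $\mathbf i$ gives a cube
\[
\kappa_{\mathbf i}\colon[0,\pi]^\ell\to K,\qquad\theta\mapsto\kappa_{i_\ell}(\theta_\ell)\cdots\kappa_{i_1}(\theta_1).
\]
Let $B^0$ be the identity component of $B(\R)$, so that $K\cong G(\R)/B^0$. For $0<\theta<\pi$ we have $\kappa_i(\theta)\in b_i(-\cot\theta)B^0$, and $B^0$ acts on the cosets $b_i(t)B^0$ by increasing affine maps of $t$. Hence for a reduced word of $w$ we get $\kappa_{\mathbf i}(\theta)\in g_{\mathbf i}(t)B^0$, where $\theta\mapsto t$ is an orientation-preserving diffeomorphism $(0,\pi)^\ell\to\R^\ell$. In particular, the open cube parametrizes a connected submanifold $K_w\subset K$ which does not depend on the word. If $\mathbf i$ is not reduced, the image of $\kappa_{\mathbf i}$ lies in the union of the manifolds $K_vM$ with $\ell(v)<\ell$.

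The cubes for $w\in W^P$ are characteristic maps of a CW structure on $X(\R)$, cf.\ \cite{rabelo:sanmartin}. By the above, they orient $C_w(\R)$ and trivialize $\Z(\lambda)$ in the same way as \eqref{eq:chart}.

\subsection{Chow--Witt groups}

We use $\CW^j(Y,\LL)=\op{H}^j(Y,\mathbf K^{\rm MW}_j(\LL))$ and $\op{H}^j(Y,\mathbf W(\LL))$ with their usual formalism, cf.\ \cite{fasel}. Imperfect fields are treated as essentially smooth over the prime field. For a function $f$, let $\op{th}(f)\in\CW^1_{\{f=0\}}$ be the pullback of the Thom class of $0\in\Aff^1$. We need three further facts.

\emph{(A) Singular schemes.} Fix $j$ and $\LL$. The theory $h^\bullet=\op{H}^\bullet(-,\mathbf K_j^{\rm MW}(\LL))$ is represented by a motivic spectrum. It therefore extends to singular schemes and to pairs, and has a version $h_c^\bullet$ with compact supports, cf.\ \cite{djk}. If $Y$ is proper and $Y'\subseteq Y$ is closed, then $h^\bullet(Y,Y')=h_c^\bullet(Y\setminus Y')$. The natural map $h^\bullet_{\{0\}}(\Aff^n)\to h_c^\bullet(\Aff^n)$ is an isomorphism.

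\emph{(B) Local degrees.} For a finite subscheme $Z\subset\Aff^j_F$, we obtain from (A) a map
\[
\deg\colon\CW^j_Z(\Aff^j)\to h_c^j(\Aff^j)\cong\op{GW}(F),
\]
normalized by $\deg(\op{th}(t_1)\cdots\op{th}(t_j))=\langle1\rangle$. Let $R$ be a noetherian local ring and let $f_1,\dots,f_j$ be functions on an open subset of $\Aff^j_R$ whose zero scheme is finite over $R$. The coordinate ring of this scheme is free over $R$ and carries the Scheja--Storch form \cite{scheja:storch}, a unimodular symmetric bilinear form compatible with base change. For $R=F$, the class of this form equals $\deg(\op{th}(f_1)\cdots\op{th}(f_j))$. Indeed, the latter is by definition the sum of the local $\Aff^1$-degrees of $f$, and these are given by Scheja--Storch forms, cf.\ \cite{kass:wickelgren,bachmann:wickelgren} and \cite[Theorem 1.2]{bmp}.

\emph{(C) Real cycle classes.} Over $\R$, the signature divided by $2^j$ induces maps $\op{H}^i(Y,\mathbf I^j(\LL))\to\op{H}^i(Y(\R),\Z(\LL))$. They are compatible with supports, boundary maps, Thom classes and products, cf.\ \cite{hwxz}. Signs are normalized so that $\op{th}(t)$ maps to the positive generator of $\op{H}^1(\R,\R\setminus\{0\})$.

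\section{Oriented Schubert classes}
\label{sec:classes}

For $w\in W^P$ of length $j$, the chart \eqref{eq:chart} defines a class
\[
\sigma^w=\op{th}(t_1)\cdots\op{th}(t_j)\in\CW^j_{C^w}(V_j,\LL_\lambda).
\]
Let $u\lessdot w$ be a Bruhat cover. There is a unique $k$ such that deleting $i_k$ from the word of $w$ leaves a reduced word $\mathbf i'$ for $u$. The automorphism $g_u^{-1}\circ g_{\mathbf i'}$ of affine space over $\Z$ has Jacobian $\pm1$, and we let $\varepsilon(u,w)$ be $(-1)^k$ times this Jacobian. Define
\begin{equation}
\label{eq:d}
d_\lambda\sigma^u=\sum\varepsilon(u,w)\,\sigma^w,
\end{equation}
where the sum is over the covers $w=us_\beta\in W^P$, $\beta>0$, with $\langle\lambda+\rho,\beta^\vee\rangle$ even.

\begin{proposition}
\label{prop:complex}
The cellular cochain complex of $X(\R)$ with coefficients in $\Z(\lambda)$ is $(\CC,2d_\lambda)$. For every field $F$ of characteristic $\neq2$, we have
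\[
\CW^j(X_F,\LL_\lambda)=\frac{\ker\bigl(d_\lambda\colon\CC^j\otimes\op{GW}(F)\to\CC^{j+1}\otimes\op{W}(F)\bigr)}{d_\lambda\bigl(\CC^{j-1}\otimes\op{I}(F)\bigr)}
\]
and $\op{H}^j(X_F,\mathbf W(\LL_\lambda))=\op{H}^j(\CC\otimes\op{W}(F),d_\lambda)$. The map to the Chow group takes ranks of coefficients, and the real cycle class map takes signatures.
\end{proposition}

\begin{proof}
By purity and homotopy invariance, the $\mathbf K_n^{\rm MW}(\LL_\lambda)$-cohomology of the pair $(V_j,V_{j-1})$ is $\CC^j\otimes\op{K}^{\rm MW}_{n-j}(F)$, concentrated in degree $j$. These groups form a complex computing the cohomology of $X$, with differentials given by residues.

Let $w=us_\beta$ cover $u$, and put $\gamma=u\beta$. In each fiber over $\op{Spec}\Z$, the irreducible curve $\overline{C^u}\cap C_w$ is the orbit of $\dot wP$ under the root subgroup $U_\gamma$. So in the chart at $w$, the variety $\overline{C^u}$ is the affine space $N_w\times U_\gamma$, and $C^w$ is cut out in it by the coordinate $f$ on $U_\gamma$.

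Let $\tau_u$ be the trivialization of $\det\mathscr N_{C^u}^\vee\otimes\LL_\lambda$ which defines $\sigma^u$, where $\mathscr N$ denotes the normal bundle, and define $\tau_w$ in the same way. Since everything is defined over $\Z$, we have $\tau_u=\pm f^m\,\tau_w/df$ for some integer $m$. Here $\tau_w/df$ is extended to a trivialization on $N_w\times U_\gamma$. The $T$-weights of $\tau_u$, $\tau_w$ and $f$ are $u\cdot\lambda$, $w\cdot\lambda$ and $-\gamma$. From
\begin{equation}
\label{eq:weights}
w\cdot\lambda=u\cdot\lambda-\langle\lambda+\rho,\beta^\vee\rangle\gamma
\end{equation}
we get $m=1-\langle\lambda+\rho,\beta^\vee\rangle$. The residue of $\langle\pm f^m\rangle$ is $0$ for $m$ even and $\pm\eta$ for $m$ odd. Thus the differential is $\eta d'$ for a matrix $d'$ which is independent of $F$ and agrees with $d_\lambda$ up to the signs of its entries.

To find the signs, take $F=\R$. By (C), $2d'$ is the differential for the filtration $V_\bullet(\R)$, up to a sign depending only on the degree. Restriction to $X_\bullet(\R)$ sends $\sigma^w$ to the cochain dual to $C_w(\R)$, and so identifies this differential with the cellular one. The cellular incidence number of $u$ and $w$ is a sum of two terms $\pm1$, coming from the faces $\theta_k=0$ and $\theta_k=\pi$. The first term is $\varepsilon(u,w)$, so a nonzero incidence number equals $2\varepsilon(u,w)$. Hence $d'=\pm d_\lambda$ in each degree.

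The formulas follow because $\eta\op{K}_1^{\rm MW}(F)=\op{I}(F)$ and $\eta\colon\op{GW}(F)\to\op{K}_{-1}^{\rm MW}(F)=\op{W}(F)$ is the projection. For $\mathbf W$-cohomology, invert $\eta$.
\end{proof}

\begin{definition}
An element $w\in W$ is \emph{$\lambda$-even} if $w\cdot\lambda\in2\Lambda$. An element of $W^P$ is \emph{even} if it is $\lambda$-even for some $\lambda\in\Lambda_P$.
\end{definition}

The twist is then determined by $\lambda\equiv w^{-1}\rho-\rho\bmod 2\Lambda$. So $w\in W^P$ is even if and only if $w\alpha_i^\vee$ has odd height for all $i\in\Delta_P$. For a Grassmannian, this says that all inner boundary segments of the Young diagram have even length.

\begin{proposition}
\label{prop:even}
\begin{enumerate}
\item The class of $\overline{C^u}$ lifts to $\CW^\bullet(X_F,\LL_\lambda)$ if and only if $\langle\lambda+\rho,\beta^\vee\rangle$ is odd for all covers $us_\beta\in W^P$ of $u$. In this case $\sigma^u$ is a lift.
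\item The complex $(\CC,d_\lambda)$ is the direct sum of the span of the $\lambda$-even elements and the span of the other elements, and the second summand is contractible. In particular, a lift $\sigma^u$ with $u$ not $\lambda$-even is killed by $\op{I}(F)$ and vanishes in $\mathbf W$-cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If there is a lift, then $d_\lambda\sigma^u\equiv0\bmod2$, so the sum \eqref{eq:d} is empty. The converse is clear.

(2) By \eqref{eq:weights}, the complex splits according to the class $\nu\in\Lambda/2\Lambda$ of $w\cdot\lambda$. Left translation by $m\in M$ acts on the corresponding summand by $\nu(m)$. If $\nu\neq0$, choose $i$ with $\nu(m_i)=-1$. Left translation by $\kappa_i(\theta)$, $0\leq\theta\leq\pi$, is a homotopy from the identity to $m_i$ which takes $X_j(\R)$ into $X_{j+1}(\R)$. After projection to the summand, it gives an integral operator $h$ with $2d_\lambda h+2hd_\lambda=-2$. Hence $-h$ is a contraction.
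\end{proof}

\section{Geometric construction of the structure constants}
\label{sec:constants}

We first show that the coefficients of a class can be read off by restricting it to the cells $C_w$.

\begin{lemma}
\label{lem:coefficients}
Let $F$ be perfect, let $Z\subset X_F$ be closed and disjoint from $X_{j-1}$, and let $\alpha\in\CW^j_Z(X_F,\LL_\lambda)$. Then $\sum_{\ell(w)=j}\deg(\alpha|_{C_w})\,\sigma^w$ is a Schubert cocycle representing $\alpha$.
\end{lemma}

\begin{proof}
For $\ell(w)=j$, the scheme $Z\cap C_w$ is affine and proper, hence finite, so the sum is defined. Call it $a$. For each $i$, restriction of pairs $h^\bullet(V_i,V_{i-1})\to h^\bullet(X_i,X_{i-1})$ factors as
\[
\bigoplus_{\ell(w)=i}h^\bullet_{C^w}(V_i)\to\bigoplus_{\ell(w)=i}h^\bullet_{\{0\}}(C_w)\to\bigoplus_{\ell(w)=i}h_c^\bullet(C_w).
\]
The first map is an isomorphism by \eqref{eq:chart} and homotopy invariance, and the second by (A). By induction, $h^\bullet(V_i)\cong h^\bullet(X_i)$.

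Since $Z$ misses $X_{j-1}$, the class $\alpha$ restricts to an element of $h^j(X_j,X_{j-1})$. By the definition of $\deg$, this element is the restriction of $a\in h^j(V_j,V_{j-1})$. Hence $a$ and $\alpha$ have the same image in $h^j(V_j)$. The kernel of $h^j(V_j,V_{j-1})\to h^j(V_j)$ consists of the coboundaries. So $a$ differs by a coboundary from any cocycle representing $\alpha$.
\end{proof}

The degrees in the lemma can be complicated forms, and they change when $\alpha$ is translated. The next result shows that, for classes defined over $\Z$, only their ranks and signatures matter.

\begin{proposition}
\label{prop:integral}
Let $Z\subset X$ be a closed subscheme of codimension $j$, smooth over $\Z$, with an isomorphism $\det\mathscr N_Z\cong\LL_\lambda|_Z$. Let $g_0\in G(\Q)$ be such that $g_0Z_\Q$ misses $X_{j-1}$. For $\ell(w)=j$, let $z_w\in\mathbb N\langle1\rangle+\mathbb N\langle-1\rangle$ have the same rank and signature as $\deg([g_0Z_\Q]|_{C_w})$. Then $z=\sum z_w\sigma^w$ is a Schubert cocycle representing $[Z_F]$ for every field $F$ of characteristic $\neq2$.
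\end{proposition}

\begin{proof}
Let $G^\circ\subseteq G$ be the locus of those $g$ for which $gZ$ misses $X_{j-1}$. It is open because $Z$ is proper, and a dimension count shows that it meets every fiber of $G\to\op{Spec}\Z$. For a perfect field $E$ of characteristic $\neq2$ and $g\in G^\circ(E)$, put
\[
q(g)=\sum_w\deg([gZ_E]|_{C_w})\,\sigma^w.
\]
The group $G(E)$ is generated by root subgroups, so it acts trivially on Chow--Witt groups. By Lemma~\ref{lem:coefficients}, $q(g)$ represents $[Z_E]$.

Locally on the chart at $w$, we have $[gZ_E]=\op{th}(f_1)\cdots\op{th}(f_j)$ for equations $f_i$ compatible with the orientation. By (B), the coefficients of $q(g)$ are sums of Scheja--Storch forms. They are thus classes of actual forms, so $z$ is well defined. It is a cocycle over every field, since its signature is that of the cocycle $q(g_0)$.

Fix a prime $p$, possibly $p=2$. Choose a finite extension $\Bbbk/\mathbb F_p$ of odd degree, large enough that there is a point $\bar g\in G^\circ(\Bbbk)$. Let $E/\Q_p$ be unramified with residue field $\Bbbk$ and ring of integers $R$. Lift $\bar g$ to $g\in G^\circ(R)$. Each $gZ_R\cap C_w$ is affine and proper over $R$, so it is a finite union of finite local $R$-schemes. Near each of these we can choose the equations $f_i$ over $R$. By (B), the coefficients of $q(g)$ come from unimodular forms over $R$ which reduce to the coefficients of $q(\bar g)$.

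\emph{The case $F=\Q$.} Let $\partial_p$ be the second residue; for $p=2$ it is the parity of the valuation of the determinant, with values in $\op{W}(\mathbb F_2)=\Z/2$. By \cite[Chapter IV, \S2]{milnor:husemoller}, the signature and the residues give an isomorphism
\begin{equation}
\label{eq:IQ}
\op{I}(\Q)\cong2\Z\oplus\bigoplus_p\op{W}(\mathbb F_p).
\end{equation}
The cochain $q(g_0)-z$ has coefficients in $\op{I}(\Q)$ and signature zero. Its residue at $p$ is $\partial_pq(g_0)$, which vanishes for almost all $p$. Over $E$, the cocycles $q(g_0)$ and $q(g)$ represent the same class, and $\partial_pq(g)=0$ by unimodularity. Hence $\partial_pq(g_0)$ lies in $d_\lambda(\CC^{j-1}\otimes\op{W}(\Bbbk))$. Since the degree of $\Bbbk$ is odd, $\op{W}(\mathbb F_p)\to\op{W}(\Bbbk)$ is an isomorphism. So every component of $q(g_0)-z$ in \eqref{eq:IQ} is a coboundary, and $z$ represents $[Z_\Q]$.

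\emph{The case $F=\mathbb F_p$, $p$ odd.} By the first case, $q(g)-z\in d_\lambda(\CC^{j-1}\otimes\op{I}(E))$. Apply the specialization $\op{W}(E)\to\op{W}(\Bbbk)$ which sends $\langle cp^n\rangle$ to $\langle\bar c\rangle$ for $c\in R^\times$. It preserves fundamental ideals, so $q(\bar g)-z\in d_\lambda(\CC^{j-1}\otimes\op{I}(\Bbbk))$. Thus $z$ represents $[Z_\Bbbk]$. As $\op{GW}(\mathbb F_p)\cong\op{GW}(\Bbbk)$, Proposition~\ref{prop:complex} shows that $z$ represents $[Z_{\mathbb F_p}]$.

All other fields follow by base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
View $X^3$ as a flag variety of $G^3$ with Borel subgroup $B^-\times B^-\times B$. The small diagonal $\Delta$ is oriented by the line bundle
\[
(\LL_{-\lambda}\otimes\omega_X^\vee)\boxtimes(\LL_{-\mu}\otimes\omega_X^\vee)\boxtimes\LL_{\lambda+\mu}.
\]
Apply Proposition~\ref{prop:integral} to $\Delta$ and a general $(g_1,g_2,g_3)\in G^3(\Q)$. We get a cocycle $z$ which represents $[\Delta]$ over every $F$. It has a coefficient $z_{uv}^w$ on each cell $C_u\times C_v\times C^w$ with $\ell(w)=\ell(u)+\ell(v)$. This coefficient is computed from the intersection
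\[
g_1^{-1}C^u\cap g_2^{-1}C^v\cap g_3^{-1}C_w,
\]
which is transverse by Kleiman's theorem. So its rank is the classical structure constant, and its signature counts the real points with signs.

Let $a$ and $b$ be Schubert cocycles of degrees $i$ and $j$. The projection formula gives
\[
a\cdot b=p_{3*}(p_1^*a\cdot p_2^*b\cdot z),
\]
up to a factor $\langle\pm1\rangle$ depending only on degrees and twists. We regard each cocycle as a class with support in the closures of its cells. The closure of $C_u\times C_v\times C^w$ meets the support of $p_1^*a\cdot p_2^*b$ only if $\ell(u)\geq i$ and $\ell(v)\geq j$. Hence the pushforward is supported outside $V_{i+j-1}$, and its restriction to $V_{i+j}$ is a Schubert cocycle representing it.

Over $V_{i+j}$, only the terms with $\ell(u)=i$ and $\ell(v)=j$ remain. There the three supports meet transversally in the disjoint union of the varieties $\{\dot uP\}\times\{\dot vP\}\times C^w$, each of which maps isomorphically to $C^w$. Such a component contributes $a_ub_vz_{uv}^w\langle c\rangle\sigma^w$, where $c$ compares two trivializations of a line bundle on $C^w$. Both are defined over $\Z$, so $c=\pm1$ independently of $F$. Absorbing the signs into $z_{uv}^w$ gives $q_{uv}^w$.
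\end{proof}

\begin{remark}
\label{rem:H}
By Proposition~\ref{prop:complex}, the Chow--Witt ring surjects onto $\mathbf W$-cohomology. So over every field, the product in $\mathbf W$-cohomology is given by the signatures of the $q_{uv}^w$. Over $\R$ this is the ring $\HH$, and (C) identifies $\HH\otimes\Q$ with $\bigoplus_\lambda\op{H}^\bullet(X(\R),\Q(\lambda))$ as a ring.
\end{remark}

\section{Multiplicative structure via Schubert forms}
\label{sec:forms}

\subsection{The operators}

Identify $A\otimes\R$ with the left-invariant forms on $K$, and write $d$ for the exterior derivative. The group $K$ acts by right translation, with $\kappa_i(\theta)$ acting as $e^{\theta L_i}$. Since $\kappa_i(2\pi)=1$, the operator $L_i$ is semisimple with eigenvalues in $\sqrt{-1}\,\Z$. So \eqref{eq:D} defines $D_i$ as $\iota_i$ times a rational polynomial in $L_i$. The action of $M$ gives a decomposition $A=\bigoplus_{\lambda\in\Lambda/2\Lambda}A_\lambda$. We compare $D_i$ with the integral operators
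\[
\widehat D_i=\int_0^\pi e^{\theta L_i}\iota_i\,d\theta,\qquad\widehat D_{\mathbf i}=\widehat D_{i_\ell}\cdots\widehat D_{i_1},
\]
and write $\widehat D_w$ when $\mathbf i$ is the fixed word of $w$.

Let $o(w)$ be the number of positive roots $\beta$ for which $w\beta^\vee$ is negative of odd height, and put
\[
\varpi_w=\pi^{o(w)}2^{\ell(w)-o(w)}.
\]
The statistic $o(w)$ is the odd length of \cite{brenti:carnevale}, applied to $w^{-1}$ and the dual root system. Such a grading of the real cell complex occurs, in connection with Frobenius eigenvalues, in \cite{casian:stanton,casian:kodama}.

\begin{lemma}
\label{lem:operators}
\begin{enumerate}
\item We have $D_iA_\lambda\subseteq A_{s_i\cdot\lambda}$. On $A_\lambda$, the operator $\widehat D_i$ equals $\pi D_i$ if $\langle\lambda,\alpha_i^\vee\rangle$ is even, and $2D_i$ if it is odd.
\item If $w$ is $\lambda$-even, then $\widehat D_w=\varpi_wD_w$ on $A_\lambda$.
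\item We have $d\widehat D_i+\widehat D_id=m_i-1$.
\item If $\mathbf i$ is not reduced, then $\widehat D_{\mathbf i}=0$. If it is a reduced word for $w$, then $\widehat D_{\mathbf i}=\pm\widehat D_w$. On forms of degree $\ell(w)$, the operator $\widehat D_w$ is integration over $K_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $m_i=e^{\pi L_i}$ acts on $A_\lambda$ by $(-1)^{\langle\lambda,\alpha_i^\vee\rangle}$. So a form in $A_\lambda$ only has $L_i$-eigencomponents with $n\equiv\langle\lambda,\alpha_i^\vee\rangle\bmod2$. The integral of $e^{n\sqrt{-1}\theta}$ over $[0,\pi]$ is $\pi$ for $n=0$, zero for other even $n$, and $-2/(n\sqrt{-1})$ for odd $n$. This proves the second claim.

Conjugation by $m\in M$ multiplies both $\iota_i$ and $L_i$ by $\alpha_i(m)$, and it fixes the projection onto $\ker L_i$. Hence $D_i$ maps $A_\lambda$ to $A_{\lambda+\alpha_i}$ in the even case and to $A_\lambda$ in the odd case. Both agree with $s_i\cdot\lambda=\lambda-(\langle\lambda,\alpha_i^\vee\rangle+1)\alpha_i$ modulo $2\Lambda$.

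(2) The $k$-th operator is applied to $A_{\lambda_k}$, where $\lambda_k=(s_{i_{k-1}}\cdots s_{i_1})\cdot\lambda$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are the positive roots made negative by $w$. Since $w(\lambda+\rho)\equiv\rho$, we have
\[
\langle\lambda_k,\alpha_{i_k}^\vee\rangle+1=\langle\lambda+\rho,\beta_k^\vee\rangle\equiv\langle\rho,w\beta_k^\vee\rangle\mod2.
\]
So the factor $\pi$ occurs exactly $o(w)$ times.

(3) By Cartan's formula, the left-hand side is $\int_0^\pi e^{\theta L_i}L_i\,d\theta=e^{\pi L_i}-1$.

(4) By Fubini's theorem, $\widehat D_{\mathbf i}\phi$ is obtained by pulling $\phi$ back along the map $(\theta,k)\mapsto k\,\kappa_{\mathbf i}(\theta)$, inserting $\partial_{\theta_1},\dots,\partial_{\theta_\ell}$ in the first slots, and integrating over the cube. Evaluating at $k=1$, we get for $\xi_1,\dots,\xi_p\in\kk$ that
\[
(\widehat D_{\mathbf i}\phi)(\xi_1,\dots,\xi_p)=\int_{[0,\pi]^\ell}\kappa_{\mathbf i}^*\bigl(\phi(-,\dots,-,\xi_1^R,\dots,\xi_p^R)\bigr),
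\]
where $\xi^R$ is the right-invariant vector field extending $\xi$. The $\ell$-form which is pulled back does not depend on $\mathbf i$. By Section~\ref{sec:real}, the map $\kappa_{\mathbf i}$ has rank $<\ell$ everywhere if $\mathbf i$ is not reduced, and otherwise it parametrizes the connected manifold $K_w$. All three claims follow.
\end{proof}

\begin{proposition}
\label{prop:forms}
\begin{enumerate}
\item The denominator in \eqref{eq:forms} is nonzero. The form $\Omega_w$ lies in $A_{w^{-1}\cdot0}$, and $D_v\Omega_w=\delta_{vw}$ whenever $\ell(v)=\ell(w)$.
\item The span of the $\Omega_w$, $w\in W$, is stable under $d$.
\item If $w\in W^P$ is even, then $\Omega_w\in A_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w'=w^{-1}w_0$. Since $K$ is compact and connected, $\vol\in A_0$. By Lemma~\ref{lem:operators}(1), replacing $D$ by $\widehat D$ in any composite applied to $\vol$ only changes it by a nonzero scalar.

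(1) For $\ell(v)=\ell(w)$, the concatenation of the words of $v$ and $w'$ has length $\ell(w_0)$, so it is reduced if and only if $v=w$. By Lemma~\ref{lem:operators}(4), $\widehat D_v\widehat D_{w'}\vol$ vanishes for $v\neq w$. For $v=w$ it is, up to sign, the volume of the open subset $K_{w_0}\subset K$. Finally, $w'\cdot0=w^{-1}\cdot(-2\rho)\equiv w^{-1}\cdot0$.

(2) We have $d\vol=0$, and every $\widehat D_{\mathbf i}\vol$ is an eigenvector of $M$. By Lemma~\ref{lem:operators}(3), $d\widehat D_{\mathbf i}\vol$ is thus a linear combination of forms $\widehat D_{\mathbf i'}\vol$ for subwords $\mathbf i'$. Each of these is a multiple of a Schubert form by Lemma~\ref{lem:operators}(4).

(3) Let $w$ be $\lambda$-even with $\lambda\in\Lambda_P$, and let $i\in\Delta_P$. Since $ws_i>w$, we have $s_iw'<w'$. Hence $\Omega_w=D_i\phi$ for some $\phi\in A_{s_i\cdot\lambda}$. The number $\langle s_i\cdot\lambda,\alpha_i^\vee\rangle=-2$ is even, so $\Omega_w$ lies in $\iota_i(\ker L_i)$. It is therefore killed by $\iota_i$ and $L_i$.
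\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The elements $\xi\in\kk$ whose contraction and Lie derivative kill a given form make up a subalgebra. So $A_P\otimes\R$ is the complex of invariant forms on $K/K_P^0$. It is the direct sum over $\lambda\in\Lambda_P/2\Lambda_P$ of the complexes $(A_P\cap A_\lambda)\otimes\R$ of invariant forms on $X(\R)$ with coefficients in $\R(\lambda)$. Since $K$ is compact and connected, these compute de Rham cohomology \cite{chevalley:eilenberg}. By Lemma~\ref{lem:operators}(4), integration over the cells is the map
\[
\widehat J(\phi)=\sum_{w\in W^P,\ \ell(w)=\deg\phi}\widehat D_w(\phi)\,\sigma^w.
\]
Stokes' theorem and Proposition~\ref{prop:complex} give $\widehat Jd=2d_\lambda\widehat J$. By the de Rham theorem and Remark~\ref{rem:H}, $\widehat J$ induces a ring isomorphism $\op{H}^\bullet(A_P)\otimes\R\cong\HH\otimes\R$. It remains to remove the factors $\varpi_w$ and to identify the inverse.

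For $\phi\in A_\lambda$ of degree $\ell(w)$, the constant $D_w\phi$ lies in $A_{w\cdot\lambda}$. So it vanishes unless $w$ is $\lambda$-even. Therefore $J$ and $\widehat J$ take values in the even summand, and $\widehat J=\varpi J$, where $\varpi$ multiplies $\sigma^w$ by $\varpi_w$. By Proposition~\ref{prop:forms}, $\Omega$ maps the even summand to $A_P$, and $J\Omega$ is the identity there.

Let $u\in W^P$ be $\lambda$-even and let $w$ occur in $d_\lambda\sigma^u$. Stokes' formula for $\Omega_u$ gives
\[
\varpi_wD_w(d\Omega_u)=2\varpi_u\,\varepsilon(u,w).
\]
Since $D_w(d\Omega_u)$ is rational and $\pi$ is transcendental, we get $o(w)=o(u)$ and $\varpi_w=2\varpi_u$. It follows that $Jd=d_\lambda J$. Together with Proposition~\ref{prop:even}(2), this shows that $J$ induces an additive isomorphism $\op{H}^\bullet(A_P)\cong\HH\otimes\Q$. It also shows that $\HH=\bigoplus\HH^{j,k}$ is bigraded by $j=\ell(w)$ and $k=o(w)$.

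By Proposition~\ref{prop:forms}, we have $d\Omega_u=\sum_{v\in W}D_v(d\Omega_u)\,\Omega_v$, summed over $\ell(v)=\ell(u)+1$. If $v\notin W^P$, then $v$ has a reduced word with $i_1\in\Delta_P$, so $D_v$ kills $A_P$. Hence $d\Omega_u=\Omega(Jd\Omega_u)=\Omega(d_\lambda\sigma^u)$. Thus $\Omega$ is a chain map, and it induces the inverse of $J$.

Finally, let $x,y\in\op{H}^\bullet(A_P)$ with $Jx\in\HH^{i,k}\otimes\Q$ and $Jy\in\HH^{j,l}\otimes\Q$. The component of the identity $\widehat J(xy)=\widehat Jx\cdot\widehat Jy$ in bidegree $(i+j,m)$ reads
\[
(\pi/2)^m\,J(xy)_m=(\pi/2)^{k+l}\,(Jx\cdot Jy)_m.
\]
Both $J(xy)_m$ and $(Jx\cdot Jy)_m$ are rational. So they agree for $m=k+l$, and by transcendence of $\pi$ they both vanish for $m\neq k+l$. Hence $J$ is multiplicative on cohomology.
\end{proof}

\begin{example}
\label{ex:gr24}
For $G=\op{SL}_n$, the algebra $A$ is generated by $x_{ab}=-x_{ba}$, the $(b,a)$-entry of a skew-symmetric matrix. The operator $\iota_i$ is the derivative with respect to $x_{i,i+1}$. The derivation $L_i$ sends $x_{ib}\mapsto x_{i+1,b}$ and $x_{i+1,b}\mapsto-x_{ib}$ for $b\neq i,i+1$, and it kills the other generators. On $\op{Gr}(2,4)$, the form $\Omega_{s_1s_2}$ is $x_{13}x_{23}+x_{14}x_{24}$. Applying $D_2,D_1,D_3,D_2$ in turn to its square gives
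\[
2x_{13}x_{23}x_{14}x_{24}\ \mapsto\ x_{12}x_{14}x_{34}-x_{13}x_{14}x_{24}\ \mapsto\ x_{24}x_{34}\ \mapsto\ x_{23}\ \mapsto\ 1.
\]
So the square of $\sigma^{s_1s_2}$ is the class of a point, oriented by the word $(2,1,3,2)$.
\end{example}

\section{Main results and consequences}
\label{sec:main}

Write $\omega_X\cong\LL_\chi$, with the isomorphism that matches $dt_1\wedge\dots\wedge dt_{\dim X}$ with the trivialization of $\LL_\chi$ on the chart at $w_X$. We normalize the degree map $\CW^{\dim X}(X_F,\omega_X)\to\op{GW}(F)$ so that the point class $\sigma^{w_X}$ has degree $\langle1\rangle$. The following contains Theorem~\ref{thm:main3}, and it also covers sums of cells.

\begin{theorem}
\label{thm:count}
Let $a_1,\dots,a_r$ be cochains with coefficients in $\Z\langle1\rangle\oplus\Z\langle-1\rangle$ whose signatures $\bar a_i\in\CC^\bullet$ satisfy $d_{\lambda_i}\bar a_i=0$. Assume that their degrees add up to $\dim X$ and that $\sum\lambda_i\equiv\chi\bmod2$. Let $N$ be their intersection number in the Chow ring, and put
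\[
S=D_{w_X}\bigl(\Omega(\bar a_1)\wedge\dots\wedge\Omega(\bar a_r)\bigr).
\]
Then over every field of characteristic $\neq2$,
\[
\deg(a_1\cdots a_r)=\frac{N+S}{2}\langle1\rangle+\frac{N-S}{2}\langle-1\rangle.
\]
\end{theorem}

\begin{proof}
Repeated use of Theorem~\ref{thm:main1} gives $a_1\cdots a_r=(m\langle1\rangle+n\langle-1\rangle)\sigma^{w_X}$ with integers $m,n$ independent of the field. Passing to the Chow ring, we get $m+n=N$. Over $\R$, the product maps to $(m-n)\sigma^{w_X}$ in $\HH\otimes\Q$, which equals $S\sigma^{w_X}$ by Theorem~\ref{thm:main2}. The class $\sigma^{w_X}$ is nonzero there because it has degree $1$. So $m-n=S$.
\end{proof}

\begin{remark}
The local contributions have the same description as for Grassmannians \cite[Theorem 1.4]{wendt}. Given an oriented Schubert problem, suppose that $\bigcap g_i\overline{C^{w_i}}$, with $g_i\in G(F)$, is \'etale over $F$ and lies in the open cells. In characteristic $0$ this holds for general $g_i$. At a solution $x$, let $\xi_x$ be the isomorphism from $T_xX$ to the direct sum of the normal spaces. The orientations turn $\det\xi_x$ into a square class of $F(x)$. Near $x$, the product of the classes $g_i\sigma^{w_i}$ is the Thom class of $x$ for the concatenated equations, and its pushforward is $\op{tr}_{F(x)/F}\langle\det\xi_x\rangle$. So Theorem~\ref{thm:count} evaluates $\sum_x\op{tr}_{F(x)/F}\langle\det\xi_x\rangle$. In particular, a general real instance has at least $|S|$ real solutions.
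\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
If $\HH$ is torsion-free, then $(\CC,d_\lambda)$ is a direct sum of shifts of the complexes $\Z$ and $\Z\xrightarrow{1}\Z$. So the total $\mathbf W$-cohomology of $X_F$ is $\HH\otimes\op{W}(F)$, and this is an identification of rings by Remark~\ref{rem:H}. By Proposition~\ref{prop:complex}, a summand of the first kind contributes $\op{GW}(F)$ to the Chow--Witt groups, which embeds into $\Z\times\op{W}(F)$. A summand of the second kind contributes the hyperbolic forms in one degree and $\op{GW}(F)/\op{I}(F)$ in the next. Both are detected by the rank. This proves injectivity.

In type A, the $\mathbf W$-cohomology is free over $\op{W}(\R)=\Z$ by \cite[Theorems 1.1, 1.2]{hmw}. In the minuscule and cominuscule cases, every cover in $W^P$ has the form $us_\beta=s_iu$, cf.\ \cite{proctor}. If $u$ is $\lambda$-even, then $\langle\lambda+\rho,\beta^\vee\rangle\equiv\langle\rho,\alpha_i^\vee\rangle=1$. So $d_\lambda$ vanishes on the even summand, and the even elements form a basis of $\HH$.
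\end{proof}

\section{Sample applications}
\label{sec:applications}

\subsection{An oriented Chevalley formula}

For certain classes of degree two, the product formula becomes a rule in the Bruhat order. Let $i\in\Delta_P$ be such that $\alpha_i$ is orthogonal to the other simple roots of the Levi subgroup, and put
\[
\op{e}_i=\sum_{j:\ \langle\alpha_i,\alpha_j^\vee\rangle\text{ odd}}\sigma^{s_is_j}.
\]
For $u\in W^P$, we choose the word of $us_i$ to be that of $u$ with $s_i$ added on the right.

\begin{proposition}
\label{prop:chevalley}
The cochain $\op{e}_i$ is a cocycle for the twist $\alpha_i\bmod2\Lambda$. If $a$ is a $d_\lambda$-cocycle supported on $\lambda$-even elements, then in $\HH\otimes\Q$
\[
\op{e}_i\cdot a=-\sum a_u\,\varepsilon(us_i,w)\,\sigma^w.
\]
The sum is over all $u$ and all covers $w=us_is_\beta$ of $us_i$ such that $w\in W^P$ and $\langle\lambda+\alpha_i+\rho,\beta^\vee\rangle$ is even.
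\end{proposition}

\begin{proof}
Let $\psi\in A^1_{\alpha_i}$ be dual to $k_i$ under the Killing form of $G$, scaled so that $\psi(k_j)=\delta_{ij}$. For $j\in\Delta_P$, the elements $k_i$ and $k_j$ commute, so $L_j\psi=0$. Cartan's formula then gives $d\psi\in A_P$.

The form $\phi=\psi\wedge\Omega(a)$ satisfies $D_i\phi=\Omega(a)$, and it is killed by $\iota_j$ for $j\in\Delta_P\setminus\{i\}$. The elements of $W$ without right descents in $\Delta_P\setminus\{i\}$ are those of $W^P\sqcup W^Ps_i$. So the map $J$ for $G/B$ sends $\phi$ to $\sum a_u\sigma^{us_i}+c$, with $c$ supported on $W^P$.

Now apply the differential, use $d\phi=d\psi\wedge\Omega(a)$, and keep the terms indexed by $W^P$. The cochain $c$ contributes a coboundary on $X$. By Theorem~\ref{thm:main2}, we obtain $J(d\psi)\cdot a=\sum a_u\varepsilon(us_i,w)\sigma^w$ with the stated range of summation. For $a=1$ we have $c=0$, and the same computation gives the identity of cochains $J(d\psi)=-\op{e}_i$.
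\end{proof}

\begin{example}
\label{ex:d4}
Let $X$ be the variety of isotropic $2$-planes in a split quadratic space of dimension $8$. Here $G$ has type $D_4$ with central node $2$, and $\Delta_P=\{1,3,4\}$. The three classes $\op{e}_i=\sigma^{s_is_2}$ are lifts of Schubert varieties. For distinct $i,j\in\Delta_P$, let $\sigma_{ij}=-\sigma_{ji}\in\CC^4$ be the cell oriented by the word $(2,i,j,2)$. For $\{i,j,k\}=\{1,3,4\}$, Proposition~\ref{prop:chevalley} gives
\[
\op{e}_i\op{e}_j=0,\qquad\op{e}_i^2=\sigma_{ij}+\sigma_{ik}.
\]
There are no even elements of length $3$, so $\op{e}_i^2\neq0$. The three cells $\sigma_{ij}$ are the only $0$-even ones of codimension $4$, and each has coboundary $\pm\sigma^{s_2s_1s_3s_4s_2}$. Hence $\op{e}_i^2$ is not a linear combination of lifts of Schubert varieties.
\end{example}

\subsection{A count on the Cayley plane}

Let $X=E_6/P_1$ in Bourbaki's numbering. Six of the $27$ elements of $W^P$ are even: three untwisted ones of lengths $0,8,16$, and three twisted ones of lengths $4,8,12$. Since $X$ is minuscule, they form a basis of $\HH$. The element of length $4$ is $u=s_2s_4s_3s_1$. Let $v$ be the untwisted element of length $8$.

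In the Chow ring, $[\overline{C^u}]^2$ is the sum of the three Schubert classes of codimension $8$, and these are self-dual \cite{iliev:manivel}. So four general translates of $\overline{C^u}$ meet in $N=3$ points, counted with multiplicity. The forms $q_{uu}^v$ and $q_{vv}^{w_X}$ have rank one. By Theorem~\ref{thm:main1} and Proposition~\ref{prop:even}, we get $(\sigma^u)^2=\pm\sigma^v$ and $(\sigma^v)^2=\pm\sigma^{w_X}$ in $\HH$. Thus, for one of the two integral orientations of $X$ and over every field of characteristic $\neq2$,
\[
\deg\bigl((\sigma^u)^4\bigr)=2\langle1\rangle+\langle-1\rangle.
\]

\end{document}
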